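\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{The contact process with a short or a long latent stage:\\ a direct proof of the limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The SEIS process is a contact process in which a newly infected site waits before it becomes infectious. Foxall showed that on $\Z$ its critical values are bounded uniformly in the mean latent time, and that they converge as this time tends to zero or to infinity. We give a short proof in which one argument covers both limits and no computer is needed. Apart from basic probability, the only result we quote is that finitely dependent oriented percolation survives at high density. We also give a short proof of convergence to the limit process for large latent time.
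\end{abstract}

\noindent\textbf{Keywords: }SEIS model, contact process, edge speed, oriented percolation\\
\textbf{MSC 2020: }60K35, 92D30

\section{Introduction}\label{secintro}
In the SEIS model of an epidemic, an individual who catches the disease is first exposed, then infectious, and then susceptible again. Placing the individuals on the vertices of a graph gives an interacting particle system. Without the exposed stage this is the contact process, whose theory rests largely on monotonicity; see \cite{ips}. With the exposed stage the usual coupling is no longer monotone, since a site that becomes infectious earlier may also recover earlier.

The particle system was first studied by Foxall \cite{seis}. He identified the process that arises when the mean latent time $\tau$ tends to infinity. On $\Z$ he proved that the upper and lower critical values are bounded uniformly in $\tau$ and converge as $\tau\to0$ and as $\tau\to\infty$. His proof of this theorem has five parts. The uniform bound combines a block argument with a computer-assisted estimate for small $\tau$. The two upper bounds use the construction of Durrett and Griffeath \cite{dg}, applied through Krone's two-stage process \cite{krone} for small $\tau$, and through a study of ``potentially active'' paths and their concatenation for large $\tau$. The two lower bounds use a dominating process with four types and the Markov chain approximations of Ziezold and Grillenberger \cite{zg}. The results of \cite{dg} and \cite{zg} must also be carried over to the limit process.

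Here we treat the two limits together. In each of them the SEIS process follows a simple growth model, except at a sparse set of Poisson marks that can be recognized locally. A negative edge speed for the growth model then gives extinction, and a positive one gives survival. We prove from scratch the little that we need about edge speeds. For the uniform bound, a suitable choice of time scale lets one block argument work for every $\tau>0$.

Several ideas are borrowed. From \cite{seis} we take the observation that the fast labels of the graphical representation separate the slow ones, and the device of keeping a pair of adjacent sites infected. The edge speed and the argument for its strict monotonicity are due to Durrett \cite{speed}. Joining crossing paths to prove survival is the method of \cite{dg}; our version prescribes the position of a path at only three times, so that convergence in probability of the edge is enough. For related recent work, which we do not use, see \cite{cs} on sharpness for additive systems and \cite{mstv} on another non-monotone variant of the contact process.

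\section{Main Results}\label{secmain}
Let $G$ be a countable connected graph of bounded degree, and let $\lambda,\tau>0$. In the \emph{SEIS process} $\eta_t$ each site is susceptible (type $0$), exposed (type $1$) or infectious (type $2$). Exposed and infectious sites are called \emph{active}. Following \cite{harris}, we build the process from independent Poisson processes of \emph{labels} at each site $x$:
\begin{itemize}
\item \emph{stars}, at rate $1/\tau$, which make $x$ infectious if it is exposed (onset);
\item \emph{crosses}, at rate $1$, which make $x$ susceptible if it is infectious (recovery);
\item for each neighbour $y$, \emph{arrows} $x\to y$, at rate $\lambda$, which make $y$ exposed if $x$ is infectious and $y$ is susceptible.
\end{itemize}
Labels have no other effect. For $\tau=0$ onset is immediate and we have the contact process. The process \emph{survives} if there are active sites at all times, and otherwise it \emph{dies out}. In the \emph{rescaled} process time is divided by $\tau$, so that stars, crosses and arrows have rates $1$, $\tau$ and $\lambda\tau$.

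A \emph{dispersal set} of $x$ is distributed as the set of neighbours that receive an arrow from $x$ before the first cross at $x$. Its law does not depend on $\tau$. In the \emph{limit process} $\zeta_t$ sites are vacant ($0$) or occupied ($1$). At rate $1$ each occupied site is vacated, and all sites of an independent dispersal set become occupied.

We construct $\zeta_t$ together with the rescaled process, as follows. Give each star at $x$ its own independent copy of the crosses and arrows at $x$, started at the time of the star, and use that copy until the next star at $x$. One more copy serves before the first star. Given the stars, the labels in use are still independent Poisson processes, so the law of the labels is unchanged. The copies assign independent dispersal sets to the stars, and we let the stars and these sets drive $\zeta_t$.

\begin{theorem}[{\cite[Theorem 2.1]{seis}}]\label{thmlimit}
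Fix $\lambda$, $T>0$, and an initial configuration $\eta_0=\zeta_0$ with finitely many exposed sites and no infectious ones. Let $S$ be the set of times at which the rescaled process $\eta_t$ has an infectious site. With probability tending to $1$ as $\tau\to\infty$, we have $\eta_t=\zeta_t$ for all $t\in[0,T]\setminus S$, and $S\cap[0,T]$ has Lebesgue measure at most $\tau^{-1/4}$.
\end{theorem}

Since survival is not known to be monotone in $\lambda$, there are two critical values:
\begin{align*}
\lambda^-(\tau)&=\sup\{\mu:\text{ for all }\lambda<\mu\text{ and all }\eta_0\text{ with finitely many active sites, }\PP(\text{survival})=0\},\\
\lambda^+(\tau)&=\inf\{\mu:\text{ for all }\lambda>\mu\text{ and all }\eta_0\text{ with an active site, }\PP(\text{survival})>0\}.
\end{align*}
They satisfy $\lambda^-(\tau)\le\lambda^+(\tau)$. The contact process and the limit process are monotone, so each has a single critical value for survival from a finite set. On $\Z$ we denote these by $\lambda_c^0$ and $\lambda_c^\infty$. The main theorem is the following.

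\begin{theorem}[{\cite[Theorem 2.3]{seis}}]\label{thmqual}
On $\Z$ the following hold.
\begin{enumerate}
\item There is a constant $\lambda_0<\infty$ such that $\lambda^+(\tau)<\lambda_0$ for every $\tau\ge0$.
\item Both $\lambda^-(\tau)$ and $\lambda^+(\tau)$ tend to $\lambda_c^0$ as $\tau\to0$.
\item Both $\lambda^-(\tau)$ and $\lambda^+(\tau)$ tend to $\lambda_c^\infty$ as $\tau\to\infty$.
\end{enumerate}
\end{theorem}

Theorem numbers in \cite{seis} refer to the arXiv version. The remaining theorem there is a list of numerical bounds obtained by computer, which we neither use nor reprove. Section \ref{seclimit} contains the proof of Theorem \ref{thmlimit}. Section \ref{secqual}, which does not depend on it, contains the proof of Theorem \ref{thmqual}.

\section{Theorem \ref{thmlimit}: Convergence to the Limit Process}\label{seclimit}
The law of $\zeta$ does not depend on $\tau$, and comparison with a branching process shows that $\zeta$ makes finitely many transitions by time $T$. So, given $\kappa>0$, there is a finite set $H$ that contains every site occupied during $[0,T]$ with probability at least $1-\kappa$. Put $\delta=\tau^{-1/2}$. With probability tending to $1$, there are at most $\tau^{1/4}$ stars in $H\times[0,T]$, their times are more than $\delta$ apart, and the copy attached to each of them has a cross within time $\delta$.

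Assume all of these events, and suppose that $\eta=\zeta$ just before a star at $(x,t)$ with $t\le T$. If $x$ is vacant, neither process changes. Otherwise $x\in H$, and $x$ becomes infectious, exposes the susceptible sites of its dispersal set, and recovers within time $\delta$. The exposed sites all belong to $H$, so up to time $T$ no other onset occurs in the meantime. Thus $\eta=\zeta$ again when $x$ recovers. By induction the processes agree on $[0,T]\setminus S$, and $S\cap[0,T]$ is covered by at most $\tau^{1/4}$ intervals of length $\delta$. Since $\kappa$ is arbitrary, the theorem follows. \qed

\section{Theorem \ref{thmqual}: Qualitative Estimates}\label{secqual}
From now on $G=\Z$. Suppose that each point $(m,n)\in\Z^2$ with $n\ge0$ and $m+n$ even is randomly open or closed. The field is \emph{$k$-dependent} if its restrictions to any two sets at $\ell^\infty$-distance greater than $k$ are independent. We use the following standard fact; see \cite[Theorem 4.1]{ten}, or combine \cite{lss} with the independent case.
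\begin{quote}
\textbf{(P)} For each $k$ there is $p_k<1$ with this property. If the field is $k$-dependent and each point is open with probability at least $p_k$, then with positive probability there is an infinite sequence of open points $(m_n,n)$, $n\ge0$, with $m_0=0$ and $|m_{n+1}-m_n|=1$.
\end{quote}

\subsection{Existence of $\lambda_0$}
\begin{lemma}\label{uniform}
There is $\lambda_1<\infty$ such that $\lambda^+(\tau)\le\lambda_1$ for all $\tau>0$.
\end{lemma}
\begin{proof}
Let $\lambda\ge1$, $K=\sqrt\lambda$ and $T=K(\tau+1/\lambda)$. Consider the labels during $[0,T]$ at adjacent sites $x,y$. A cross at $y$ is \emph{fresh} if it is the first one, or if a star at $y$ has occurred since the previous one. Only a fresh cross can cause a recovery. The \emph{alerts} are time $0$, the stars at $x$ and the fresh crosses at $y$. Call the edge $\{x,y\}$ \emph{good} if the following conditions hold, and also hold with $x$ and $y$ exchanged.
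\begin{enumerate}
\item[(G1)] Between each alert and each later cross at $x$ there is an arrow $x\to y$.
\item[(G2)] Some star at $x$ is followed by an arrow $x\to y$.
\end{enumerate}

Looking back from a cross at $x$, we meet a star at $x$ before an arrow $x\to y$ with probability at most $1/(1+\lambda\tau)$. So the stars violate (G1) with probability at most $T/(1+\lambda\tau)=K/\lambda$. Looking back in the same way, the mean number of fresh crosses at $y$ is at most $1+T/(1+\tau)\le1+K$. Each of these, and time $0$, violates (G1) with probability at most $1/\lambda$. Hence (G1) fails with probability at most $(2K+2)/\lambda\le4/K$. The wait for a star and then an arrow has mean $T/K$, so (G2) fails with probability at most $1/K$. An edge is therefore good with probability at least $1-10/K$, whatever the value of $\tau$.

Call an edge active if at least one of its ends is active. \emph{A good edge, once active, stays active until time $T$.} Indeed, to become inactive it must have one end, say $x$, infectious and the other end $y$ susceptible, until a cross at $x$. This state began at time $0$, at an onset at $x$, or at a recovery at $y$. So it began at an alert, and by (G1) an arrow would have ended it before the cross.

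\emph{If a good edge is active at time $0$, then each of its ends is active at some time in $[0,T]$.} For if $y$ were never active, then $x$ would be active throughout, hence infectious from its first star onwards, and the arrow in (G2) would expose $y$.

Let $e_m=\{m,m+1\}$, and declare $(m,n)$ open if $e_{m-1}$, $e_m$ and $e_{m+1}$ are good for the interval $[nT,(n+1)T]$. If $(m,n)$ is open and $e_m$ is active at time $nT$, the two observations show that $e_{m-1}$ and $e_{m+1}$ are active at time $(n+1)T$. The field is $3$-dependent, with density at least $1-30/\sqrt\lambda$. Once this is at least $p_3$, (P) gives survival with positive probability whenever site $0$ is initially active, and by translation whenever any site is.
\end{proof}

\subsection{Some Definitions}
We handle the two limits at once. In each case we single out some labels as \emph{marks} and others as \emph{resets}. A mark at site $x$ and time $t$ carries a set $D\subset\{-1,0,1\}$.
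\begin{itemize}
\item \emph{Short case} ($\tau\to0$). Put $\delta=\tau^{1/2}$. The marks are the crosses, with $D=\varnothing$, and the arrows $x\to x\pm1$, with $D=\{0,\pm1\}$ respectively. The resets are the stars.
\item \emph{Long case} ($\tau\to\infty$). Use the rescaled process and put $\delta=\tau^{-1/2}$. The marks are the stars, with $x+D$ the dispersal set of the star. The resets are the crosses.
\end{itemize}
In both cases $\delta\to0$. The marks form a Poisson process whose law does not depend on $\delta$, with rate $R=1+2\lambda$ or $R=1$ per site. The resets have rate $\delta^{-2}$ and are independent of the positions of the marks.

A \emph{path} is a right-continuous step function $\gamma$ from a time interval to $\Z$. It \emph{meets} a mark at $(x,t)$ if $\gamma(t-)=x$. It is \emph{open} if $\gamma(t)-\gamma(t-)\in D$ at each mark that it meets, and it jumps at no other times. Given $\xi_0\subset\Z$, let $\xi_t$ be the set of positions at time $t$ of the open paths that start in $\xi_0$. So a mark at an occupied site $x$ replaces $x$ by $x+D$. In the short case $\xi$ is the contact process, and in the long case it is the limit process.

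\begin{definition}
A mark at $(x,t)$ is \emph{sound} if $(t-\delta,t+\delta)$ contains no integer, and each of the sites $x-1,x,x+1$ has no other mark in $(t-\delta,t+\delta)$, a reset in $(t-\delta,t)$, and a reset in $(t,t+\delta)$. We write $\xi^+$ for the process obtained from $\xi$ by replacing $D$ with $\{-1,0,1\}$ at every unsound mark.
\end{definition}

The mean number of unsound marks at a site in a unit of time is at most $R(2\delta+6R\delta+6e^{-1/\delta})$. Hence for every bounded region $Q$ of spacetime,
\begin{equation}\label{rare}
\PP(Q\text{ contains an unsound mark})\to0\quad\text{as }\delta\to0,\text{ uniformly for bounded }\lambda.
\end{equation}
Soundness is also \emph{local}. For a mark at $(x,t)$ with $j<t<j+1$, $j\in\Z$, the labels in $[x-1,x+1]\times[j,j+1]$ determine whether it is sound and, if it is, its set $D$. In the long case this holds because a sound star is followed by a cross before the next star at its site.

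The next lemma is all that we need to know about the SEIS dynamics in either limit.

\begin{lemma}\label{compare}
\begin{enumerate}
\item[(a)] If an open path $\gamma$ on $[0,\infty)$ meets only sound marks and $\gamma(0)$ is initially exposed, then $\eta$ survives.
\item[(b)] Let $\eta_0$ have finitely many active sites, and let $\xi^+_0$ consist of these sites and their neighbours. If $\xi^+$ dies out, then so does $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Short case.} At a sound mark at $x$, the site $x$ is not exposed, because it has had a star and no incoming arrow in the preceding time $\delta$. So a sound mark acts on the set of active sites exactly as it acts on $\xi$. An unsound mark either acts in this way or does nothing, and stars do not change the active set. It follows that $\gamma(t)$ is always active, and that the active set is always contained in $\xi^+_t$.

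\emph{Long case.} If a star at $(x,t)$ is sound, then the neighbours of $x$ are not infectious during $[t,t+\delta)$, because each has a cross in $(t-\delta,t)$ and no star in $(t-\delta,t+\delta)$.

For (a), suppose that $\gamma$ meets a star at $(x,t)$ that finds $x$ exposed, as is true of the first star it meets. Then $\gamma$ jumps to a neighbour $y$, which receives an arrow from $x$ at a time $s\in(t,t+\delta)$ while $x$ is still infectious. As $y$ is not infectious, it is exposed at time $s$. There is no star at $y$ in $[t,s]$, so the next star that $\gamma$ meets finds $y$ exposed. By induction there are onsets at arbitrarily large times.

For (b), we show that every exposed site lies in $\xi^+$. A site leaves $\xi^+$ only at one of its stars, after which it is not exposed. So it is enough to check, by induction over successive transmissions, that $y\in\xi_s^+$ when $x$ exposes $y$ at time $s$. Let $t$ be the start of the current infectious period of $x$. If $t=0$ then $y\in\xi_t^+$ by definition. If $t>0$ then $x\in\xi^+_{t-}$, and the star at $(x,t)$ puts $y$ into $\xi_t^+$: either it is unsound, or it is sound and $y$ is in its dispersal set. During $(t,s]$ the site $x$ is infectious, so no star at $y$ is sound, and $y$ stays in $\xi^+$. Thus, once $\xi^+$ is empty, no site is exposed again, and the remaining infectious sites recover.
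\end{proof}

\subsection{The Edge Speed}
Let $r_t=\max\xi_t$ and $r_t^+=\max\xi_t^+$, with both processes started from $(-\infty,0]$. A site with no mark during $[0,t]$ is a \emph{wall}: the constant path there is open, and no open path can pass it. Sites are walls independently with probability $e^{-Rt}$. If $W_-\le0\le W_+$ are the nearest walls on each side, then $r_t$ and $r_t^+$ lie in $[W_-,W_+]$. In particular they are integrable.

For an integer $k\ge1$, fill in all sites to the left of the rightmost occupied site at each of the times $k,2k,\dots$. This can only enlarge the process, so
\begin{equation}\label{chain}
r_{jk}\le X_1+\dots+X_j\quad\text{for all }j,\qquad\text{where the }X_i\text{ are independent copies of }r_k.
\end{equation}
By locality of soundness, the same holds for $r^+$.

For $\lambda<\lambda'$, we obtain the arrows of rate $\lambda$ by thinning those of rate $\lambda'$. In the short case we keep a discarded arrow as a mark with $D=\{0\}$, which has no effect. Each mark then has two sets $D\subset D'$, so every path that is open for $\lambda$ is open for $\lambda'$. Call a mark \emph{special} if $1\in D'\setminus D$. Special marks occur at a positive rate.

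\begin{lemma}\label{edge}
Let $\alpha(\lambda)=\inf_{n\ge1}\E r_n/n\in[-\infty,\infty)$, the infimum being over integers.
\begin{enumerate}
\item[(a)] If $\alpha=\alpha(\lambda)$ is finite, then $r_n/n\to\alpha$ in probability.
\item[(b)] If $\lambda<\lambda'$, then $\alpha(\lambda')\ge\alpha(\lambda)+c$ for some $c>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix $k$ and write $n=jk+i$ with $0\le i<k$. Then $r_n$ is at most the sum in \eqref{chain} plus a copy of $r_i$. By the $L^1$ law of large numbers, the positive part of $r_n/n-\E r_k/k$ tends to $0$ in mean. As $k$ is arbitrary, so does the positive part of $r_n/n-\alpha$. Since $\E r_n/n\ge\alpha$, the negative part has no larger mean.

(b) Let $c>0$ be the probability that $\{0,1\}\times(0,1]$ contains exactly one mark, and that this is a special mark at site $0$. Fix $n$. For $0\le j\le n$, run the process from $(-\infty,0]$ with the sets $D'$ up to time $j$ and the sets $D$ afterwards, and let $\rho_j$ be its maximum at time $n$. Then $\rho_{j-1}\le\rho_j$. It suffices to show that $\E(\rho_j-\rho_{j-1})\ge c$, because summing over $j$ gives $\E_{\lambda'}r_n\ge\E_\lambda r_n+cn$.

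The processes numbered $j-1$ and $j$ agree at time $j-1$. Let $a$ be their maximum at that time, and let $A\subset A'$ be their states at time $j$. With probability $c$, the only mark in $\{a,a+1\}\times(j-1,j]$ is a special mark at $a$, and then $A\subset(-\infty,a]$ and $a+1\in A'$. Write $r(B)$ for the maximum at time $n$ of the $\lambda$-process started from $B$ at time $j$, with $\max\varnothing=-\infty$. Since $r(B\cup C)=\max\{r(B),r(C)\}$, on this event
\begin{align*}
\rho_j-\rho_{j-1}=r(A')-r(A)&\ge\max\{0,\ r(\{a+1\})-r(A)\}\\
&\ge\max\{0,\ r(\{a+1\})-r((-\infty,a])\}=r((-\infty,a+1])-r((-\infty,a]).
\end{align*}
Given the marks up to time $j$, the last difference has mean $1$ by translation invariance.
\end{proof}

\subsection{Upper Bound on $\lambda^+$}
\begin{lemma}\label{survive}
Suppose that $\alpha(\mu)>0$, and let $\mu\le\Lambda<\infty$. For all small enough $\delta$ and all $\lambda\in[\mu,\Lambda]$, with positive probability there is an open path on $[0,\infty)$ that starts at $0$ and meets only sound marks.
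\end{lemma}
\begin{proof}
Let $\alpha$ and $R$ take their values at $\mu$. For a large integer $T$ put $L=\lfloor\alpha T/4\rfloor$ and $M=L+\lceil3RT\rceil$. A \emph{right crossing} is an open path $\gamma:[0,2T]\to[-M,M]$ with
\[
\gamma(0)\le-3L,\qquad|\gamma(T)|\le L,\qquad\gamma(2T)\ge3L.
\]
A \emph{left crossing} is defined by reflection.

We claim that for $\lambda=\mu$ a right crossing exists with probability tending to $1$ as $T\to\infty$. By Lemma \ref{edge}(a), the maximum of a process started from a left half-line advances by $4L+o(T)$ in time $T$ and by $8L+o(T)$ in time $2T$, in probability. So with probability tending to $1$:
\begin{itemize}
\item started from $(-\infty,-4L]$ at time $0$, the maximum is at most $L$ at time $T$ and exceeds $7L/2$ at time $2T$;
\item started from $(-\infty,-L]$ at time $T$, the maximum is less than $7L/2$ at time $2T$.
\end{itemize}
Take an open path $\gamma$ with $\gamma(0)\le-4L$ and $\gamma(2T)>7L/2$. The first event gives $\gamma(T)\le L$, and the second gives $\gamma(T)>-L$. To leave $[-M,M]$, the path would have to traverse $[L,M]$ or $[-M,-L]$ in one of the two directions. Each of these four traversals needs marks at increasing times on $M-L$ given consecutive sites. The earliest time by which such marks occur is a sum of $M-L$ independent exponential variables of mean $1/R$. This sum is $3T+o(T)$ in probability, so it exceeds $2T$ with probability tending to $1$. The claim follows.

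Fix an integer $k>1+12R/\alpha$. Then fix $T$ so large that $M+1<kL$ and a right crossing exists with probability greater than $p_k$. By the coupling, this probability is at least as large for $\lambda\ge\mu$. Declare $(m,n)$ open if all marks in the box
\[
(2mL,nT)+[-M,M]\times[0,2T]
\]
are sound, and the box contains a correspondingly translated crossing, a right crossing if $n$ is even and a left crossing if $n$ is odd. By locality the field is $k$-dependent. By \eqref{rare}, for small $\delta$ its density is at least $p_k$ for all $\lambda\in[\mu,\Lambda]$. So (P) gives, with positive probability, an infinite sequence of open points $(m_n,n)$. Let $\gamma_n$ be a crossing in the $n$th box.

The centres of consecutive boxes are $2L$ apart in space. Hence, for even $n$, with $z=2m_nL$,
\[
\gamma_n((n+1)T)\le z+L\le\gamma_{n+1}((n+1)T),\qquad
\gamma_n((n+2)T)\ge z+3L\ge\gamma_{n+1}((n+2)T).
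\]
For odd $n$ the reflected inequalities hold. Open paths move by steps of size one, and paths at different sites never move simultaneously. So $\gamma_n$ and $\gamma_{n+1}$ are at the same site at some time $t_n\in[(n+1)T,(n+2)T]$. Switching from $\gamma_n$ to $\gamma_{n+1}$ at time $t_n$, for each $n$, produces an open path on $[0,\infty)$ that meets only sound marks. It starts in $[-M,M]$, so by translation invariance such a path starts at $0$ with positive probability.
\end{proof}

\subsection{Lower Bound on $\lambda^-$}
\begin{lemma}\label{die}
Suppose that $\alpha(\mu)<0$. For all small enough $\delta$ and all $\lambda\le\mu$, the process $\xi^+$ dies out almost surely from every finite set.
\end{lemma}
\begin{proof}
Choose an integer $T$ with $\E_\mu r_T<0$. For $\lambda\le\mu$ we have $\E_\lambda r_T\le\E_\mu r_T$. Let $W=W_+-W_-$, where $W_\pm$ are the nearest walls for $[0,T]$. The variables $r_T$ and $r_T^+$ differ by at most $W$, and they agree unless there is an unsound mark between the walls. So for every $N$,
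\[
\E_\lambda r_T^+\le\E_\mu r_T+\E_\lambda[W;W>N]+N\,\PP_\lambda\bigl([-N,N]\times[0,T]\text{ contains an unsound mark}\bigr).
\]
The variables $|W_\pm|$ have geometric tails, uniformly in $\lambda\le\mu$. Taking $N$ large and then using \eqref{rare}, we get $\E_\lambda r_T^+<0$ for all small $\delta$ and all $\lambda\le\mu$.

By \eqref{chain} and the strong law, the maximum of $\xi^+_{jT}$ started from any left half-line tends to $-\infty$ as $j\to\infty$. By reflection, the minimum started from any right half-line tends to $+\infty$. A finite set is contained in a half-line of each kind, so the process started from it is eventually empty.
\end{proof}

\subsection{Conclusion of the Proof}
Work in either case, and let $\lambda_*=\sup\{\lambda>0:\alpha(\lambda)<0\}$, with $\sup\varnothing=0$. By Lemma \ref{edge}(b), $\alpha$ is negative below $\lambda_*$ and positive above it. Lemma \ref{survive} shows that $\xi$ survives from a single site with positive probability above $\lambda_*$. Since $\xi\subset\xi^+$, Lemma \ref{die} shows that $\xi$ dies out below $\lambda_*$. Thus $\lambda_*=\lambda_c^0$ in the short case and $\lambda_*=\lambda_c^\infty$ in the long case.

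Let $\mu<\lambda_*$. Lemmas \ref{die} and \ref{compare}(b) give $\lambda^-(\tau)\ge\mu$ for small $\delta$. Together with Lemma \ref{uniform}, this shows that $\lambda_*\le\lambda_1$. In particular $\lambda^+(0)=\lambda_c^0\le\lambda_1$, so the first statement of the theorem holds with $\lambda_0=\lambda_1+1$.

Let $\mu>\lambda_*$ and $\Lambda=\max\{\mu,\lambda_1\}$. For small $\delta$ and all $\lambda\in[\mu,\Lambda]$, Lemmas \ref{survive} and \ref{compare}(a) give survival with positive probability from any configuration with an exposed site. Every other configuration with a finite, nonzero number of active sites acquires an exposed site with positive probability, and with infinitely many active sites survival is certain. Lemma \ref{uniform} covers $\lambda>\Lambda$. Hence $\lambda^+(\tau)\le\mu$ for small $\delta$.

Since $\lambda^-(\tau)\le\lambda^+(\tau)$, both tend to $\lambda_*$ as $\delta\to0$. This proves the second and third statements. \qed

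\end{document}
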